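\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\S}{\mathbf{S}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Parallel tangents, vertices, and bridge numbers]{Parallel tangents, vertices,\\ and bridge numbers of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghomi proved that closed space curves satisfy $2(\cP+\cI)+\cV\geq 6$ and $2(\cP^++\cI)+\cV\geq 4$, where $\cP$, $\cP^+$, $\cI$ and $\cV$ count pairs of parallel tangent lines, concordant pairs, inflections and vertices. He asked whether these bounds improve with the knot type. We show that both do. For a knot with bridge number $b$, the first quantity is at least $b^{1/4}/10$, and the second is at least $6$ once $b\geq 10^6$. The constant $6$ is optimal, since it is attained by knots of arbitrarily large bridge number, and the exponent $1/4$ cannot be raised beyond $1/2$. The proofs confine the tightly wound parts of the tangent indicatrix to disjoint convex sets, and use these sets to cut the knot into a controlled number of braids.
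\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a regular $\C^3$ closed curve $\gamma\colon\S^1\to\R^3$, let $\cI$ be the number of \emph{inflections}, where curvature vanishes, and $\cV$ the number of \emph{vertices}, where torsion vanishes. Let $\cP$ count the unordered pairs of distinct points of $\S^1$ with parallel tangent lines, and $\cP^+$ those pairs which are \emph{concordant}, meaning that the unit tangent vectors agree. Extending work of Segre \cite{segre}, Ghomi \cite[Thm.~1.1]{ghomi} established the sharp inequalities
\begin{equation}\label{eq:old}
\Sigma:=2(\cP+\cI)+\cV\geq 6,\qquad\quad \Sigma^+:=2(\cP^++\cI)+\cV\geq 4.
\end{equation}
He then asked \cite[Note 8.1]{ghomi} whether equality occurs in every knot class, or whether the bounds can be raised according to the topological complexity of the curve. We prove that the second alternative holds for both inequalities. Call a vertex \emph{genuine} if it is isolated and torsion changes sign there.

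\begin{thm}[The Main Result]\label{thm:main}
Let $\gamma\colon\S^1\to\R^3$ be a simple regular $\C^3$ closed curve whose knot class has bridge number $b$. Then
\begin{equation}\label{eq:1}
2(\cP+\cI)+\cV\geq \frac{b^{1/4}}{10}.
\end{equation}
If $b\geq 10^6$, then also
\begin{equation}\label{eq:2}
2(\cP^++\cI)+\cV\geq 6.
\end{equation}
When $\gamma$ has finitely many vertices, it is enough to count the genuine ones.
\end{thm}

So the first bound in \eqref{eq:old} grows indefinitely with the bridge number, while the second rises from $4$ to $6$. This difference in behavior is real, as the following examples show.

\begin{thm}\label{thm:examples}
There is a constant $C$ for which the following hold.
\begin{enumerate}
\item[(i)] Every knot class with bridge number $b$ contains a curve with $\cP=\cI=0$ and $\cV\leq Cb$.
\item[(ii)] There are knots with $\cP=\cI=0$, arbitrarily large $b$, and $\cV\leq C\sqrt b$.
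\item[(iii)] There are knots with $\cP^+=\cI=0$, $\cV=6$, and arbitrarily large $b$.
\item[(iv)] There is a nontrivial knot with $\cP^+=\cI=0$ and $\cV=4$.
\end{enumerate}
\end{thm}

By (iii), no hypothesis on the size of $b$ yields a constant larger than $6$ in \eqref{eq:2}, and by (iv) it would not suffice to assume that $\gamma$ is knotted. By (ii), no linear version of \eqref{eq:1} holds, and the best exponent lies between $1/4$ and $1/2$. We have not determined this exponent, nor the best threshold for \eqref{eq:2}; see Notes \ref{note:exponent} and \ref{note:threshold}. Still, \eqref{eq:1} and (i) together characterize the knots on which $\Sigma$ can be kept bounded:

\begin{cor}
A family of knot classes has representatives with uniformly bounded $\Sigma$ if, and only if, its bridge numbers are bounded.
\end{cor}

Theorem \ref{thm:main} is proved in three steps. First we cut the tangent indicatrix of $\gamma$ into spirals, whose basic properties are collected in Section \ref{sec:prelim}. The number of spirals is controlled by $\Sigma$ or $\Sigma^+$, but each may make arbitrarily many turns. In Section \ref{sec:cones} we show that, after a controlled number of turns, the spirals are confined to disjoint convex sets. Next, in Section \ref{sec:boxes}, we bound the bridge number of a knot whose tangent directions are confined in this way. These results are combined in Section \ref{sec:proof}. Section \ref{sec:prescribed} develops a method for realizing knots with few vertices, which is applied in Section \ref{sec:examples} to prove Theorem \ref{thm:examples}.

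The closest earlier result in the direction of our examples is due to Wu \cite{wu}, who found curves with $\cP=0$ in every knot class, without estimating their vertices. Theorem \ref{thm:examples}(i) is a quantitative form of his theorem, and \eqref{eq:1} shows that such curves must in general have many vertices or inflections. Polygonal versions of \eqref{eq:old}, with the same constants, were obtained by Gentil \cite{gentil}. The relation between bridge number and the tangent indicatrix goes back to Milnor \cite{milnor}; see also \cite{adams}. We know of no previous lower bound for $\Sigma$ or $\Sigma^+$ which depends on the knot type. Numbered statements of \cite{ghomi} are cited from its arXiv version.

\begin{note}
Following Milnor, one might try to bound $b$ by finding a great circle which meets the tangent indicatrix in few points. This cannot prove \eqref{eq:1}: there are curves with bounded $\Sigma$ whose indicatrices meet every great circle as often as we please (Note \ref{note:blocking}). For this reason we use different height functions in different regions of space.
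\end{note}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic terminology}
A \emph{knot} is a polygonal or piecewise smooth simple closed curve in $\R^3$. Its \emph{bridge number} $b$ is the least number of local maxima that a linear function can have on an isotopic knot. An arc is \emph{monotone} for a linear function $f$ if $f$ is nondecreasing or nonincreasing along it. If a knot is divided into $M\geq2$ arcs which are monotone for the same $f\neq0$, then $b\leq M/2$, as one sees by inscribing a polygon and tilting its level edges.

The tangent indicatrix, or \emph{tantrix}, of $\gamma$ is $T:=\gamma'/\|\gamma'\|$. Inflections of $\gamma$ are the singular points of $T$, and vertices of $\gamma$ are the zeros of the geodesic curvature of $T$. Parallel pairs are given by $T(s)=\pm T(t)$, and concordant ones by $T(s)=T(t)$. Central projection maps an open hemisphere of $\S^2$ onto a plane, preserving geodesics and the sign of geodesic curvature \cite[Lem.~2.4]{ghomi}. We call such a map a \emph{chart}.

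By a \emph{cone} we mean a compact convex subset of an open hemisphere, and $\conv X$ denotes the smallest cone containing $X$. If two cones are disjoint, then some linear function is positive on one and negative on the other. Cones $W$, $W'$ are \emph{separated} if $W$ misses both $W'$ and $-W'$, that is, if their images in $\RP^2$ are disjoint. An arc in $\R^3$ is \emph{directed by} $W$ if, for one of its orientations, all its tangent directions lie in $W$.

\subsection{Spirals}
We need the following form of a lemma of Fenchel.

\begin{lem}[{\cite[Lem.~7.1]{ghomi}}]\label{lem:fenchel}
A simple arc in $\S^2$ whose interior is $\C^2$-regular, with nonvanishing geodesic curvature, is contained in an open hemisphere.
\end{lem}

\begin{definition}
A \emph{spiral} is an arc $E\colon[0,1]\to\S^2$ as in Lemma \ref{lem:fenchel}, which is also $\C^2$-regular at $0$, such that for each $t\in(0,1)$ the set $E(t,1]$ is disjoint from the great circle tangent to $E$ at $E(t)$. The point $E(1)$ is the \emph{center} of $E$.
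\end{definition}

No regularity is assumed at the center. The proof of the next lemma is adapted from \cite[Lem.~5.9]{ghomi}.

\begin{lem}\label{lem:split}
Let $X$ be an arc as in Lemma \ref{lem:fenchel}, except that its two end points may coincide. Then $X$ lies in an open hemisphere, and is the union of two spirals with a common initial point.
\end{lem}
\begin{proof}
If the end points coincide, then any four points of $X$ lie on a simple subarc. So $X$ lies in an open hemisphere in any case, by Lemma \ref{lem:fenchel} and Carath\'eodory's theorem, and we may work in a chart.

Suppose that a simple subarc meets a line only at its end points. It bends toward the region which it bounds with its chord at the point farthest from the line, and hence everywhere. So this region is locally supported by a line at each boundary point, and is therefore convex. In particular, \emph{such a subarc cannot make a zero angle with its chord}.

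Now choose an extreme point of $\conv X$ which is not an end point of $X$, and let $E\colon[0,1]\to X$ be either of the two arcs issuing from it. Let $0<t<1$ and $p:=E(t)$. Take the tangent line $\ell$ at $p$ to be horizontal, with $E'(t)$ pointing to the right and $E$ lying above $\ell$ near $p$. Suppose that $E$ returns to $\ell$, first at $q=E(s)$, $s>t$. By the last paragraph $q$ lies to the left of $p$, and $E[t,s]$ bounds a convex region $R$ with the chord $qp$. Just before time $t$ the arc lies in $\inte R$, whereas $E(0)\notin\inte R$. Since $E$ is simple, its last entry into $\inte R$ before time $t$ occurs at a point $E(r)$ of the chord. Then $E[r,t]$ meets $\ell$ only at its end points, and makes a zero angle with its own chord at $p$, a contradiction.
\end{proof}

\subsection{Nested hulls}
Fix a chart containing a spiral $E$, oriented so that the tangent angle $\theta$ of $E$ increases. For $j=0,1,2,\dots$ define $t_j\in[0,1)$ by $\theta(t_j)=\theta(0)+6\pi j$, and set
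$$
K_j(E):=\conv E[t_j,1].
$$
If there is no such $t_j$, set $K_j(E):=\emptyset$. These sets decrease with $j$.

\begin{lem}\label{lem:polar}
Let $j\geq1$, and let $(r,\phi)$ be geodesic polar coordinates about a point $o\in K_j(E)$. Then $E(t_{j-1},t_j)$ is a graph $r=\rho(\phi)$ over an interval of length greater than $4\pi$. For each $\phi$ in this interval, the points of $K_j(E)$ with polar angle $\phi$ satisfy $r<\rho(\phi)$, and the segment $r\leq\rho(\phi)$ lies in $K_{j-1}(E)$.
\end{lem}
\begin{proof}
The cone $K_j(E)$ lies strictly to the left of every tangent line of $E(t_{j-1},t_j)$. So in the chart the polar angle about $o$ increases strictly along this arc, and lags behind $\theta$ by an amount in $(0,\pi)$. Thus it increases by at least $5\pi$. The same holds for $\phi$, since the two angles are related by a linear map of the tangent plane at $o$. The ray with angle $\phi$ leaves the left side of the tangent circle at $r=\rho(\phi)$, and does not return for $r\leq\pi$. This gives the claim about $K_j(E)$. The last claim holds because $K_{j-1}(E)$ is convex and contains both ends of the segment.
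\end{proof}

\begin{lem}\label{lem:nested}
Let $E$, $E'$ be spirals with disjoint interiors, and $i,j\geq1$. If $K_i(E)$ meets $K_j(E')$, then $K_i(E)\subset K_{j-1}(E')$ or $K_j(E')\subset K_{i-1}(E)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:polar} to both spirals at a common point $o$. After a shift by a multiple of $2\pi$, the resulting functions $\rho$, $\rho'$ are both defined on some interval of length $2\pi$. They never agree there, so we may assume that $\rho<\rho'$. Then every point of $K_i(E)$ lies on a segment $r\leq\rho'(\phi)$, and so in $K_{j-1}(E')$.
\end{proof}

\begin{lem}\label{lem:escape}
Let $E$ be a spiral, $j\geq1$, and $X$ be an arc in an open hemisphere which misses the interior of $E$. If $X$ meets $K_j(E)$ and is not contained in $K_{j-1}(E)$, then $K_j(E)\subset\conv X$.
\end{lem}
\begin{proof}
Otherwise, since $K_j(E)$ is connected, it contains a point $o\notin\conv X$ so close to $\conv X$ that $-o\notin\conv X$ as well. Then $X$ lies in an open hemisphere with $o$ on its boundary, that is, in a sector $\phi_0<\phi<\phi_0+\pi$ about $o$. Choose a branch of $\rho$ on this sector. The function $r-\rho(\phi)$ has no zero on $X$, and is negative on $X\cap K_j(E)$. So it is negative on $X$, and $X\subset K_{j-1}(E)$, a contradiction.
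\end{proof}

\section{Confining Spirals to Disjoint Cones}\label{sec:cones}

By Lemma \ref{lem:nested}, the hulls of disjoint spirals are nested or disjoint up to a shift of the index. A pigeonhole argument now removes this shift.

\begin{prop}\label{prop:cones}
Let $\mathcal E$ be a family of $N$ spirals with disjoint interiors, and $D:=2N$. There is a collection of disjoint cones, each of the form $W=K_j(F)$ with $F\in\mathcal E$ and $1\leq j\leq D$, such that:
\begin{enumerate}
\item[(i)] each nonempty set $K_D(E)$, $E\in\mathcal E$, lies in one of these cones;
\item[(ii)] for each of these cones $W=K_j(F)$, every center which lies in $K_{j-1}(F)$ lies in $W$.
\end{enumerate}
If the interiors of the spirals are disjoint in $\RP^2$, then there is a collection of pairwise separated cones which satisfies {\rm(i)} up to sign.
\end{prop}
\begin{proof}
Let us call the centers of the spirals, and the nonempty sets $K_D(E)$, \emph{cores}. There are at most $2N$ cores. For each $E$ with $K_D(E)\neq\emptyset$, let $A_j(E)$ be the set of cores contained in $K_j(E)$. Then
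$$
A_0(E)\supset A_1(E)\supset\dots\supset A_D(E)\neq\emptyset .
$$
So $A_{j-1}(E)=A_j(E)$ for some $j=j(E)$ between $1$ and $D$. Denote this set by $A(E)$, and put $W(E):=K_{j(E)}(E)$. For each of the sets $A(E)$ which is maximal under inclusion, select one spiral $F$ which realizes it. The corresponding cones $W(F)$ satisfy (ii) by the choice of $j(F)$. They satisfy (i) because $K_D(E)$ belongs to $A(E)$, which lies in a maximal set.

Suppose that $W(F)$ meets $W(F')$ for distinct selected spirals. By Lemma \ref{lem:nested} we may assume that $W(F')\subset K_{j(F)-1}(F)$. Then $A(F')\subset A(F)$, which contradicts the selection.

For the last statement, repeat the argument with all sets replaced by their images in $\RP^2$. Lemma \ref{lem:nested} holds for these images, since it applies to $E$ and $-E'$ as well as to $E$ and $E'$.
\end{proof}

We call $E[t_D,1]$ the \emph{inner part} of $E$, and $E[0,t_D]$ its \emph{outer part}. If $t_D$ does not exist, then the outer part is all of $E$. The tangent angle increases by at most $6\pi D$ on the outer part. So, by Rolle's theorem in the chart, the outer part meets any great circle in at most $6D+2$ points. Hence:

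\begin{lem}\label{lem:outer}
Suppose that the spirals of $\mathcal E$ are arcs of the tantrix of $\gamma$. Then, for any linear function, the arcs of $\gamma$ corresponding to their outer parts can be divided into at most $N(12N+3)$ monotone arcs in all. \qed
\end{lem}

\section{Bridge Numbers of Knots Directed by Cones}\label{sec:boxes}

Here we show how to combine several height functions into one. A \emph{box} is a bounded open subset of $\R^3$ which is either a convex polyhedron, or the union of two intersecting open convex polyhedra.

\begin{lem}\label{lem:boxes}
Let $Q_1,\dots,Q_n$ be disjoint boxes, and $f_0,\dots,f_n$ be nonzero linear functions. Let a polygonal knot $\Gamma$ be divided into $M$ arcs. Suppose that each arc either has its interior in some $Q_i$ and is monotone for $f_i$, or misses all the boxes and is monotone for $f_0$. Then $b\leq 7M$.
\end{lem}
\begin{proof}
We modify $\Gamma$ in each box $Q=Q_i$ separately. Place the origin at a point common to the convex pieces of $Q$. Then $Q=\{\mu<1\}$ for a positively homogeneous piecewise linear function $\mu$. Choose $\lambda<1$ so close to $1$ that $\Gamma\cap\{\lambda\leq\mu<1\}$ consists of straight segments on which $\mu$ is strictly monotone, one for each end on $\partial Q$ of an arc in $Q$. Set $B:=\{\mu\leq\lambda\}$. By an isotopy, replace $\Gamma\cap B$ with its homothetic copy $\epsilon(\Gamma\cap B)$, together with the radial segments from each $p\in\Gamma\cap\partial B$ to $\epsilon p$. For small $\epsilon$ there is $\delta>0$ such that $\epsilon B$ lies in the ball of radius $\delta$, while $B$ contains the ball of radius $2\delta$.

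Let $R_\phi$ be the rotations about a fixed axis such that $R_{\phi_0}$ carries the direction of $\nabla f_i$ to that of $\nabla f_0$, where $0\leq\phi_0\leq\pi$. Apply the homeomorphism $x\mapsto R_{\phi(\|x\|)}x$, where $\phi(r)=\phi_0$ for $r\leq\delta$, $\phi(r)=0$ for $r\geq2\delta$, and $\phi$ is affine in $\log r$ in between. This map is isotopic to the identity, and makes the arcs in $\epsilon B$ monotone for $f_0$. It turns each radial segment into two segments and a middle arc. On the middle arc $f_0=r(A+A'\cos(\phi+c))$ for some constants. The derivative of this function in $r$ has the form $A+A''\cos(\phi+c')$, and so changes sign at most twice.

Thus each of the at most $2M$ ends accounts for at most six new monotone arcs: one segment outside $B$, two radial segments, and three pieces of a middle arc. The resulting knot consists of at most $13M$ arcs which are monotone for $f_0$.
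\end{proof}

Boxes will be produced by the following observation.

\begin{lem}\label{lem:planes}
Let $\alpha$, $\alpha'$ be arcs directed by separated cones $W$, $W'$. There are two planes such that no component of the complement of their union meets both $\alpha$ and $\alpha'$. Each of these planes meets any arc directed by $W$ or $W'$ at most once.
\end{lem}
\begin{proof}
There are linear functions $\xi$, $\eta$ such that both are positive on $W$, while $\xi>0>\eta$ on $W'$. Extend $\alpha$ and $\alpha'$ at both ends by rays directed by the same cones. In the $(\xi,\eta)$-plane they project to the graphs of an increasing and a decreasing bijection of $\R$, which cross at a single point $(\xi_0,\eta_0)$. Away from this point, $(\xi-\xi_0)(\eta-\eta_0)$ is positive on $\alpha$ and negative on $\alpha'$. So we may take the planes $\xi=\xi_0$ and $\eta=\eta_0$.
\end{proof}

\begin{prop}\label{prop:bridge}
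Let a knot $\Gamma$ be divided into $w\geq1$ arcs called \emph{strands}, each directed by a given cone, and further arcs which make up the \emph{frame}. Suppose that, for any linear function, the frame can be divided into at most $t$ monotone arcs.
\begin{enumerate}
\item[(i)] If any two of the cones are equal or separated, then $b\leq 7w^2(3t+w)$.
\item[(ii)] Suppose that the strands fall into two groups of at most two each. If cones from different groups are separated, and cones from the same group are equal or disjoint, then $b\leq 7(98t+44)$.
\end{enumerate}
\end{prop}
\begin{proof}
Replace $\Gamma$ by a fine inscribed polygon which has the end points of all the given arcs among its vertices. The hypotheses persist. Fix an open cube containing $\Gamma$. Any plane divides the frame into at most $3t$ arcs, each of which lies in the plane or has its interior on one side of it. Also note that the common refinement of several subdivisions has no more arcs than they have in total.

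(i) To each pair of strands with different cones assign the two planes of Lemma \ref{lem:planes}. There are at most $w(w-1)$ such planes. For each cone $W$, let $\mathcal H_W$ consist of the planes assigned to pairs which include a strand with cone $W$. These planes cut the cube into open convex cells. Take as boxes those cells which meet a strand with cone $W$, and attach to them a linear function $f_W$ which is positive on $W$. Boxes arising from different cones are disjoint, because they lie on different sides of the two planes assigned to a pair of strands which they meet.

Cut each strand with cone $W$ by the planes of $\mathcal H_W$. This yields at most $w^3$ arcs in all, each with its interior in a box, and monotone for the function of that box. Cut the frame by all the planes, and into arcs which are monotone for every $f_W$. This yields at most $3tw(w-1)+tw\leq 3tw^2$ arcs, each of which has its interior in a box or misses all boxes. Now apply Lemma \ref{lem:boxes}, with any $f_W$ as $f_0$.

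(ii) Assign planes to the pairs of strands from different groups. Each strand $\alpha$ receives at most four planes, which cut it into at most five subarcs. For each group choose a linear function with no zero on its cones. The level planes of this function through the end points of the subarcs of the group, at most $12$ in number, cut the cube into open slabs. If $\alpha$ meets a slab of its group, then it crosses that slab within a single cell of its own four planes. Let $P_\alpha$ be the intersection of this cell with the slab. If the sets $P_\alpha$ of the two strands in a slab intersect, take their union as a box. Otherwise take each of them as a box. Attach to these boxes the function of the group.

Boxes from the same group are disjoint by construction, and those from different groups are disjoint by Lemma \ref{lem:planes}. Each strand has been cut into at most $11$ arcs. We have used at most $8+24$ planes and two functions, so the frame is cut into at most $96t+2t$ arcs. Lemma \ref{lem:boxes} again completes the proof.
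\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

We may assume that $\gamma$ has finitely many vertices, that $\cV$ counts only the genuine ones, and that the quantity to be estimated is finite. Call a point of $\S^1$ \emph{special} if it is an inflection, a genuine vertex, or a member of a pair counted by $\cP$. In the proof of \eqref{eq:2}, use $\cP^+$ here instead of $\cP$.

Vertices which are not special can be removed. Near such a vertex, $T$ is given in a chart by the graph of a function whose second derivative is positive except at one point. Add a small multiple of a function with small support, whose second derivative is positive at that point. This removes the vertex, and creates no new vertices or counted pairs. Since the values of $T$ span $\R^3$, the perturbed tantrix integrates to a closed curve after a small change of speed. This curve is $\C^1$-close to $\gamma$, and hence isotopic to it.

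Thus we may assume that Lemma \ref{lem:split} applies to each arc of $T$ between consecutive special points. Special points exist by \eqref{eq:old}.

\subsection{Proof of inequality \eqref{eq:1}}
There are at most $\Sigma$ special points. So $T$ is a union of $N$ spirals, $2\leq N\leq 2\Sigma$, whose interiors are disjoint in $\RP^2$. By Proposition \ref{prop:cones}, the arcs of $\gamma$ corresponding to their inner parts are directed by cones any two of which are equal or separated. Take these $w\leq N$ arcs as strands, and the rest of $\gamma$ as the frame. By Lemma \ref{lem:outer} we may set $t=N(12N+3)$. If $w=0$, then $b\leq t$. Otherwise Proposition \ref{prop:bridge}(i) applies. In both cases
$$
b\leq 7N^2(36N^2+10N)\leq 287N^4\leq 4592\,\Sigma^4\leq(10\,\Sigma)^4 .
$$

\subsection{Proof of inequality \eqref{eq:2}}
Suppose that $\Sigma^+\leq5$. We have to show that $b<10^6$. There are at most $\Sigma^+-\cI$ special points. If $\cI=0$, then the number of genuine vertices is even, and so $\Sigma^+\leq4$. Hence there are at most four special points in any case. Add points, if necessary, to obtain exactly four, $s_k$, $k\in\Z_4$, in cyclic order. The arcs $X_k:=T[s_k,s_{k+1}]$ split into $N=8$ spirals with disjoint interiors in $\S^2$. Consider the disjoint cones given by Proposition \ref{prop:cones}. Each of them contains at least one of the centers $T(s_k)$.

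Let $\alpha_k$ be the arc of $\gamma$ corresponding to the inner parts of the two spirals which end at $s_k$, if there are any. These inner parts contain $T(s_k)$, so $\alpha_k$ is directed by the one cone which contains that point. Take the arcs $\alpha_k$ as strands. Then $w\leq4$, and we may set $t=792$ by Lemma \ref{lem:outer}. As before we may assume that $w\geq1$.

We claim that \emph{if $T(s_k)\in W$ and $T(s_{k+1})\in W'$ for distinct cones $W$, $W'$, then these cones are separated}. Write $W=K_j(F)$. If $F$ is one of the two halves of $X_k$, then $W\subset\conv X_k$. Otherwise $X_k$ misses the interior of $F$, and $T(s_{k+1})\notin K_{j-1}(F)$ by Proposition \ref{prop:cones}(ii). So again $W\subset\conv X_k$, by Lemma \ref{lem:escape}. In the same way $W'\subset\conv X_k$. Thus $W$ and $W'$ lie in one open hemisphere, and $W$ misses $-W'$, as claimed.

If all the cones are pairwise separated, then Proposition \ref{prop:bridge}(i) gives
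$$
b\leq7\cdot16\cdot(3\cdot792+4)<10^6.
$$
Otherwise let $W$, $W'$ be two cones which are not separated. By the claim, no index $k$ with $T(s_k)\in W$ is adjacent to an index $l$ with $T(s_l)\in W'$. So, after renumbering, $k=1$ and $l=3$ are the only such indices. By the claim again, any cone containing $T(s_2)$ or $T(s_4)$ is separated from both $W$ and $W'$. Therefore Proposition \ref{prop:bridge}(ii) applies to the groups $\{\alpha_1,\alpha_3\}$ and $\{\alpha_2,\alpha_4\}$, and yields
$$
b\leq 7(98\cdot792+44)<10^6.
$$
This completes the proof of Theorem \ref{thm:main}. \qed

\section{Knots with Prescribed Tantrix}\label{sec:prescribed}

In this section we reduce the construction of examples to that of polygons. The idea of integrating a given spherical curve with a speed concentrated at chosen points is taken from \cite{wu} and \cite{ghomi:knots}. We first record an isotopy criterion.

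\begin{lem}\label{lem:isotopy}
Let $\gamma_0$ parametrize a polygonal knot, let $U_i$ be open intervals covering $\S^1$, and let $f_i$ be linear functions which increase strictly along $\gamma_0$ on $U_i$. Then every piecewise smooth closed curve $\gamma_1$ which is uniformly close enough to $\gamma_0$, and along which each $f_i$ increases strictly on $U_i$, is a knot isotopic to $\gamma_0$.
\end{lem}
\begin{proof}
Consider the curves $(1-s)\gamma_0+s\gamma_1$. On each $U_i$ they are graphs over the $f_i$-axis. Points which lie in no common $U_i$ have images under $\gamma_0$ at a definite distance from each other, and so they remain apart.
\end{proof}

Suppose that the edge directions of an oriented polygonal knot span $\R^3$. Then a small failure to close up may be repaired by changing the lengths of three edges. So Lemma \ref{lem:isotopy} allows two operations which preserve the knot class. We may perturb the edge directions slightly. We may also insert at any vertex a short edge with direction $u$, provided that $u$ and the two adjacent directions lie in an open hemisphere. The latter holds for all $u$ outside one great circle.

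Our spherical polygons have edges shorter than $\pi$, and turn strictly left or right at each vertex. An edge is an \emph{inflection edge} if the turns at its two ends are opposite.

\begin{lem}\label{lem:realize}
Let $\Gamma$ be an oriented polygonal knot whose edge directions $v_1,\dots,v_n$ span $\R^3$. There is $\epsilon>0$ with the following property. If a simple spherical polygon $\omega$ with $k$ inflection edges passes within $\epsilon$ of $v_1,\dots,v_n$ in this cyclic order, then $\Gamma$ is isotopic to a $\C^3$ knot with $\cP^+=\cI=0$ and $\cV=k$. If $\omega$ has no antipodal pair of points, then we may also require that $\cP=0$.
\end{lem}
\begin{proof}
Bend each edge of $\omega$ slightly, so that near each of its ends it curves in the direction in which $\omega$ turns there. This requires one zero of the geodesic curvature on each inflection edge, and none on the others. Then round off the corners without creating further zeros, as in \cite[Lem.~5.5]{ghomi}. We obtain a simple $\C^2$-regular closed curve $T$ near $\omega$, which has no antipodal pair if $\omega$ has none. It suffices to realize $T$ as the tantrix of a knot isotopic to $\Gamma$.

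After a perturbation we may assume that $v_i=T(t_i)$ for cyclically ordered $t_i$. No subarc of $T$ lies in a great circle. So, after inserting short edges one at a time, we may also assume that each arc $T[t_i,t_{i+1}]$ lies in an open hemisphere $\{f_i>0\}$. Let $\ell_i$ be the edge lengths of $\Gamma$. Choose a smooth positive function $\nu$ approximating the measure $\sum\ell_i\delta_{t_i}$, and adjust three of its peaks so that $\int\nu T=0$. Then $\gamma:=\int\nu T$ is a closed $\C^3$ curve with tantrix $T$. Parametrize $\gamma$ and $\Gamma$ proportionally to arclength. As the approximation improves, $\gamma$ converges uniformly to $\Gamma$. Furthermore, $f_i$ eventually increases along both curves on the interval which runs from the first quarter point of edge $i$ to the last quarter point of edge $i+1$. So Lemma \ref{lem:isotopy} applies.
\end{proof}

Next we show that an inflection edge can be wound up into a \emph{coil} at no cost.

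\begin{lem}\label{lem:coil}
Let $e$ be an inflection edge of a simple spherical polygon $\omega$, and $C$ be a compact arc in the interior of $e$. There are cones $W\subset\widehat W$, arbitrarily close to $e$ and with $C\subset\inte W$, for which the following holds. For each $n$ we may replace $e$ by a polygonal path in $\widehat W$, moving its end points slightly and independently of $n$, so that:
\begin{enumerate}
\item[(i)] the new polygon $\omega_n$ is simple, and has as many inflection edges as $\omega$;
\item[(ii)] the path contains $n$ successive quadruples of vertices, each of which has $W$ in its convex hull.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a chart in which $e$ runs from $(-1,0)$ to $(1,0)$, and $\omega$ turns left at the first point and right at the second. So the preceding edge arrives from above, and the following edge leaves downward. Take $r<1$ with $C\subset(-r,r)\times\{0\}$, and a sequence $1=\rho_0>\rho_1>\dots>r$. For small $h>0$ let $\widehat W:=[-1,1]\times[-h,h]$ and $W:=r\widehat W$. Let $c_k$, $k\in\Z_4$, be the corners of $\widehat W$ in counterclockwise order, with $c_0=(-1,-h)$, and set $q_k:=\rho_kc_k$. Replace $e$ by the path
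$$
q_0,\;q_1,\;\dots,\;q_{4n},\;-q_{4n},\;\dots,\;-q_1,\;-q_0 .
$$
In each sector between consecutive corners, the edges of this path are ordered in the same way at both of their ends. The middle edge lies inside all the others. So the path is simple. The two adjacent edges of $\omega$ cross the strip $|y|\leq h$ within distance $O(h)$ of the lines $x=\pm1$, while all vertices of the path other than $\pm q_0$ have $|x|\leq\rho_1$. So $\omega_n$ is simple for $h$ small, independently of $n$. The path turns left at each $q_k$ and right at each $-q_k$, which gives (i). Any four consecutive $q_k$ have $W$ in their convex hull, which gives (ii).
\end{proof}

Several nonadjacent inflection edges may be coiled at once. We still write $\omega_n$ for the result.

\begin{lem}\label{lem:staircase}
Suppose that a closed path, running $l$ times around $\omega_n$, meets coils with cones $W_1,\dots,W_m$ in this cyclic order. Suppose also that between the $i$th and the next of these coils it passes through a point $u_i$, independent of $n$, with $-u_i\notin\widehat W_i\cup\widehat W_{i+1}$. Let $\Gamma$ be an oriented polygonal knot made of consecutive arcs $\alpha_1,\dots,\alpha_m$, where the edge directions of $\alpha_i$ lie in $\inte W_i$. Then, for large $n$, $\Gamma$ is isotopic to a polygon whose edge directions span $\R^3$ and are met in order by this path.
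\end{lem}
\begin{proof}
After perturbing $\Gamma$, we may insert a short edge with direction $u_i$ between $\alpha_i$ and $\alpha_{i+1}$. Divide each edge of $\alpha_i$ into many equal parts. Write the successive parts as nonnegative combinations of the vertices in successive quadruples of the $i$th coil, and replace each part by the corresponding path of at most four edges. The length of this path is at most a constant times the length of the part, because some linear function is positive on $\widehat W_i$. So the new polygon is as close to the old one as we like. Each of the sets $\widehat W_i\cup\{u_{i-1}\}$ and $\widehat W_i\cup\{u_i\}$ lies in an open hemisphere, and so Lemma \ref{lem:isotopy} applies.
\end{proof}

\section{Sharp Examples}\label{sec:examples}

We now prove Theorem \ref{thm:examples}. Lower bounds for $b$ will come from Fox $p$-colorings, which correspond to homomorphisms from the knot group to the dihedral group of order $2p$ that send meridians to reflections. A knot has at most $p^b$ of these, since its group is generated by $b$ meridians. Also, the number of $3$-colorings of a link does not change when three half twists are added between two adjacent arcs. See \cite{przytycki} for these facts. Let $e_i$, $i\in\Z_3$, be the standard basis of $\R^3$, and $x_i$ be the coordinates. We identify nonzero vectors with their directions.

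\subsection{Knots without parallel tangents}
The three spherical arcs
$$
C_i:=\{e_i+se_{i+1}: |s|\leq3\}
$$
are pairwise separated. Indeed the planes of $C_i$ and $C_{i+1}$ share only the directions $\pm e_{i+1}$, and $C_i$ contains neither of them.

\begin{prop}\label{prop:skew}
There are cones $W_i$ with $C_i\subset\inte W_i$, and a constant $c$, with the following property. Every polygonal knot made of $m$ arcs, each directed by the interior of some $W_i$, is isotopic to a $\C^3$ knot with $\cP=\cI=0$ and $\cV\leq cm$.
\end{prop}
\begin{proof}
Prolong each $C_i$ slightly, and attach to its ends two short edges which turn in opposite directions. In $\RP^2$ these three disjoint arcs can be joined up into a simple noncontractible polygon. Its preimage in $\S^2$ is a simple centrally symmetric polygon $\omega$, with $k$ inflection edges say. Coil the six edges containing the arcs $\pm C_i$ symmetrically. This gives cones $\pm W_i$ and symmetric polygons $\omega_n$.

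Each circuit of $\omega_n$ passes through all six coils, and through a fixed point outside all the cones $\pm\widehat W_i$. So, by Lemma \ref{lem:staircase}, the given knot is isotopic to a polygon $\Gamma$ whose edge directions are met in order in $m$ circuits of some $\omega_n$.

At each vertex of $\omega_n$ draw a short segment which bisects the angle on a fixed side of $\omega_n$. Follow $\omega_n$ for $m+1$ circuits, choosing successive vertices on these segments at strictly decreasing distances from $\omega_n$. Then return along a closely parallel path, and close up with two short edges. The resulting polygon $\omega'$ is simple. If the distances are small enough, then $\omega'$ has at most $2(m+1)k+6$ inflection edges, and passes as close to the edge directions of $\Gamma$ as we like. The antipodal map exchanges the two sides of $\omega_n$, since it has no fixed point. Hence $\omega'$ has no antipodal pair, and Lemma \ref{lem:realize} finishes the proof.
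\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}{\rm(i)}]
Represent the class by a polygon made of $2b$ arcs along which $x_3$ is strictly monotone. After stretching the $x_3$-axis, these arcs are directed by $\inte W_3$. Now apply Proposition \ref{prop:skew}.
\end{proof}

For part (ii) we use a tangle with a nontrivial coloring that is constant on its boundary. Such a coloring extends to any knot which contains the tangle, an observation found in \cite{silver}.

\begin{proof}[Proof of Theorem \ref{thm:examples}{\rm(ii)}]
Fix a small $\epsilon>0$. For $i\in\Z_3$ and $s=\pm1$, let $\alpha^i_s$ be the V-shaped curve
$$
x_{i+1}=s(1-2|x_i|),\qquad x_{i+2}=s\epsilon .
$$
These six curves are disjoint, and $\alpha^i_s$ is directed by $C_i$. Cut them off by a large ball $B$ centered at the origin, and project radially to $\partial B$, viewed from outside. The image of $\alpha^i_s$ follows the great circle $x_{i+2}=0$, on the side where $x_{i+2}$ has sign $s$. It passes near the directions $-e_i$, $se_{i+1}$, $e_i$, and stops well short of $-se_{i+1}$ at both ends. So there are twelve crossings. Namely, near $se_{i+1}$ each curve $\alpha^{i+1}_{s'}$, at its point with $x_{i+1}\approx s/2$, passes under the half of $\alpha^i_s$ where $x_i$ has sign $s'$.

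Join the ends of $\alpha^i_+$ and $\alpha^i_-$ with $x_i>0$ by a \emph{cap}, which runs just outside $B$ and follows the circle $x_{i+2}=0$ through $e_i$. Do the same for the ends with $x_i<0$. The six caps add six crossings: one cap passes over the corner of each curve, between the two crossings already found there. Each curve now has three undercrossings, at $x_i=0$ and $x_i\approx\pm1/2$. Give its two middle arcs the colors
$$
2^i\,s\,\sign(x_i)\in\Z_7,
$$
which are well defined since $2^3=1$ in $\Z_7$. Give all other arcs the color $0$. At a cap the coloring relation reads $a+(-a)=2\cdot0$, and at the other crossings it reads $2^{i+1}s's+0=2\cdot2^iss'$. So this is a $7$-coloring, and so are its multiples.

Let $\sigma$ be the reflection with color $0$. The group of the complement of the caps outside $B$ is generated by their meridians, which all map to $\sigma$. Thus the tangle in $B$ has seven distinct homomorphisms to the dihedral group, which send meridians to reflections, and map the group of the punctured sphere $\partial B$ into $\{1,\sigma\}$.

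Now place a tiny homothetic copy of $B$ at each of the $m^2$ points $(j,j+l,l)$, where $1\leq j,l\leq m$. These points lie on fewer than $4m$ lines with directions $(1,1,0)\in C_1$, $(0,1,1)\in C_2$ and $(-1,0,1)\in C_3$. Along each line with direction in $C_i$, prolong the copies of $\alpha^i_s$ somewhat beyond their balls, and join consecutive copies by segments. This gives fewer than $8m$ arcs, each directed by some $C_i$, which meet the balls only in the given tangles. Prolong these arcs out of a large cube. Join them into one closed polygon outside the cube, using $O(m)$ edges parallel to the coordinate axes. After a perturbation we obtain a knot made of $O(m)$ arcs as in Proposition \ref{prop:skew}. So it has a representative with $\cP=\cI=0$ and $\cV=O(m)$.

Outside the balls send every meridian to $\sigma$, and inside each ball choose any of the seven homomorphisms. By van Kampen's theorem this yields $7^{m^2}$ colorings of the knot. Hence $b\geq m^2$.
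\end{proof}

\begin{note}\label{note:blocking}
Every great circle $u^\perp$ crosses one of the arcs $C_i$: choose $i$ so that $|\langle u,e_{i+1}\rangle|$ is maximal. So it crosses $\omega_n$ at least $n$ times. Thus the proof of Proposition \ref{prop:skew}, with $m$ fixed and $n\to\infty$, yields knots with bounded $\Sigma$ on which every linear function has arbitrarily many critical points.
\end{note}

\subsection{Knots with six vertices}

\begin{proof}[Proof of Theorem \ref{thm:examples}{\rm(iii)}]
Set $A_i:=e_i$ and $B_i:=-e_{i-1}-e_i$, and consider the spherical hexagon $A_1B_1A_2B_2A_3B_3$. The edges $A_iB_i$ are disjoint arcs in the three coordinate planes, and the interiors of the other edges lie in three distinct open octants. So the hexagon is simple. Since
$$
\det(A_i,B_i,A_{i+1})=1,\qquad \det(B_i,A_{i+1},B_{i+1})=-1,
$$
all six edges are inflection edges. These properties persist if we prolong each $A_iB_i$ slightly at both ends. So Lemma \ref{lem:coil} gives cones, which we again call $W_i$, that contain the original arcs $A_iB_i$ in their interiors. The midpoints of the other three edges may serve as the points $u_i$ in Lemma \ref{lem:staircase}. By that lemma and Lemma \ref{lem:realize}, it is enough to find polygonal knots with large $b$, made of three consecutive arcs whose edge directions lie in $\inte W_1$, $\inte W_2$, $\inte W_3$ respectively.

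Let $p_1,\dots,p_6$ be $e_1,-e_3,e_2,-e_1,e_3,-e_2$, with indices in $\Z_6$, so that $p_{j+3}=-p_j$. The six planar sectors spanned by the pairs $p_j$, $p_{j+1}$ form an embedded piecewise linear plane $S$. Fix a large $\lambda$ and an integer $m$. Let $Z_j$ be the zigzag in the $j$th sector with vertices
$$
0,\;\; p_j+p_{j+1},\;\; \lambda p_j,\;\lambda p_{j+1},\;\;\lambda^2p_j,\;\lambda^2p_{j+1},\;\dots,\;\lambda^mp_j,\;\lambda^mp_{j+1},\;\;\lambda^{m+1}p_j,
$$
followed by $\lambda^{m+1}p_{j+1}$ when $j$ is even. Then
$$
(Z_4^{-1}Z_1)\,(Z_6^{-1}Z_3)\,(Z_2^{-1}Z_5)
$$
is a closed polygon. For $j=2i-1$ we have $p_j=A_i$, $p_{j+1}-p_j=B_i$, and $p_{j+1}=A_i+B_i$. So each edge direction of $Z_{j+3}^{-1}Z_j$ lies on the arc $A_iB_i$, or tends to $A_i$ as $\lambda\to\infty$. Hence these directions lie in $\inte W_i$.

The polygon meets itself at the origin, which we remedy by a perturbation, and at the points $\lambda^kp_j$, $1\leq k\leq m$. At each of the latter points, $Z_{j-1}$ and $Z_j$ touch the ray through $p_j$ from opposite sides in $S$. Let both zigzags run outward near this ray for a short distance, making two half twists about each other. The new edges have directions close to $p_j$, which is allowed for both zigzags. We thus obtain a knot $\Gamma$ of the required form, with a diagram on $S$, for any choice of the signs of the twists.

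Replacing each pair of half twists by one half twist of the opposite sign does not change the number of $3$-colorings. In the resulting link, the edge which arrives at $\lambda^kp_j$ from $\lambda^kp_{j-1}$ continues toward $\lambda^kp_{j+1}$. So the $m$ disjoint hexagons $\lambda^kp_1\cdots\lambda^kp_6$ become components of this link. Choose the signs so that these hexagons pass over at all their crossings. Then they split off as an unlink, and the link has at least $3^m$ colorings. Hence $\Gamma$ has bridge number at least $m$.
\end{proof}

\subsection{A nontrivial knot with four vertices}

\begin{proof}[Proof of Theorem \ref{thm:examples}{\rm(iv)}]
Let $R(x,y,z):=(-y,x,-z)$, and for small $\epsilon\geq0$ set
$$
v:=(0,1,-1),\qquad u:=(2,0,1)+\epsilon(e_3-v),\qquad w:=(-2,0,-1)+\epsilon(e_3-v).
$$
Let $\omega$ be the spherical polygon with the twelve vertices $R^ku,R^kv,R^kw$, $k=0,\dots,3$. Suppose first that $\epsilon=0$, and use the longitude $\theta$ and the height $z/\sqrt{x^2+y^2}$ as coordinates. The lune $\pi/2\leq\theta\leq\pi$ contains the three edges of the path $v,w,Ru,Rv$. Their heights on its two sides are $(-1,-\frac12)$, $(-\frac12,-\frac12)$, and $(-\frac12,1)$. The three vertices with $\theta=\pi/2$ have the distinct heights $-1$, $-\frac12$, $\frac12$. So, by symmetry, $\omega$ is simple. Also $\det(R^3w,u,v)=6$ and $\det(v,w,Ru)=2$.

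For small $\epsilon>0$ the polygon remains simple, these determinants remain positive, and $\det(u,v,w)=4\epsilon>0$. Since $\det R=-1$, it follows that $\omega$ has exactly four inflection edges. The same holds for all nearby polygons.

Now $u+2\epsilon v+w=2\epsilon e_3$. So the edge vectors $R^ku$, $2\epsilon R^kv$, $R^kw$ form a closed polygon in $\R^3$, which visits the points $0$, $2\epsilon e_3$, $0$, $2\epsilon e_3$ in this order. Move each of these four vertices slightly backward along the line of its outgoing edge. Then the edges parallel to $u$ and $R^2u$ cross transversely, and so do those parallel to $Ru$ and $R^3u$. A small perturbation preserves these two crossings and removes any others.

The two double points are interleaved along the polygon. So, by the skein relation \cite{kauffman}, the second coefficients of the Conway polynomials of its four resolutions have alternating sum $\pm1$. Hence one of the resolutions is a nontrivial knot. Its edge directions are the vertices of a spherical polygon near $\omega$, and Lemma \ref{lem:realize} completes the proof.
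\end{proof}

\begin{note}\label{note:exponent}
We expect that the best exponent in \eqref{eq:1} is $1/2$, but we have not been able to prove this. Our argument uses about $\Sigma^2$ planes, which matches the number of tangles in the proof of Theorem \ref{thm:examples}(ii). The remaining factor $\Sigma^2$ comes from the number of times that the frame may cross each plane.
\end{note}

\begin{note}\label{note:threshold}
The threshold $10^6$ in Theorem \ref{thm:main} is only what the proof gives, and Theorem \ref{thm:examples}(iv) shows that the best one is at least $3$. Which knot classes contain a curve with $\Sigma^+=4$? We also do not know whether every knot class contains a curve with $\Sigma^+=6$. By Theorem \ref{thm:examples}(iii), an obstruction would have to involve more than the size of the bridge number.
\end{note}

\end{document}
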